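\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Gl}{\Gamma^{\mathrm{loop}}}
\newcommand{\bk}{\mathbf{k}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[A test class for the bouquet coefficient]{A test class for the bouquet coefficient in topological recursion relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula for the coefficient of the bouquet class in degree-$g$ topological recursion relations on $\Mb_{g,n}$, which was conjectured by T.~Kimura and X.~Liu and proved by F.~Janda and X.~Wang. The coefficient is read off by integrating the relation against one explicit class. Since the argument applies to every such relation, it also shows that the coefficient is unique, as conjectured by Janda and Wang.
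\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The bouquet class in topological recursion relations}
Let $\Mb_{g,n}$, with $2g-2+n>0$, denote the moduli space of stable $n$-pointed curves of genus $g$. Each stable graph $\Gamma$ determines a gluing map
\[
\xi_\Gamma\colon \Mb_\Gamma=\prod_{v}\Mb_{g(v),n(v)}\longrightarrow \Mb_{g,n}.
\]
A \emph{topological recursion relation} is a linear relation in the rational Chow ring among classes $\xi_{\Gamma*}(\gamma)$, where $\gamma$ is a monomial in $\psi$ classes. Such relations give equations valid in the Gromov--Witten theory of every target.

We write $\Gl_{h,g-h,[n]}$ for the graph having one vertex, of genus $h$, with $g-h$ loops and legs $[n]=\{1,\dots,n\}$. The \emph{bouquet class} is $(\xi_{\Gl_{0,g,[n]}})_*(1)$. The following statement was conjectured for $n=1$ by Kimura and Liu \cite[p.~656]{KL}, and for all $n$ by Liu. It is Theorem~1 of \cite{JW}.

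\begin{theorem}[Janda--Wang]\label{thm:main}
Let $k_1,\dots,k_n\ge0$ be integers with sum $g\ge1$. On $\Mb_{g,n}$ there is a topological recursion relation
\[
\prod_{i=1}^n\psi_i^{k_i}=\frac{1}{8^g\prod_{i=1}^n(2k_i+1)!!}\,\bigl(\xi_{\Gl_{0,g,[n]}}\bigr)_*(1)+\cdots
\]
in which every omitted term has at least two vertices, has no $\kappa$ classes, and has $\psi$-degree less than $h+\delta^0_h$ at each vertex of genus $h$.
\end{theorem}

A relation of this shape, with an unspecified coefficient, exists by earlier work of Clader, Janda, Wang and Zakharov \cite{CJWZ}. The problem is to find the coefficient. In \cite{JW} this is done by following it through the construction of \cite{CJWZ} from Pixton's double ramification relations. That requires graph-sum formulas for two push-forwards, sums over weightings modulo $r$, and a series of binomial and hyperbolic identities. The purpose of this paper is to give a proof in which no relation has to be computed.

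\subsection{Uniqueness of the coefficient}
As in \cite{JW}, let $\mathcal F$ be the linear form on polynomials in $\psi$ classes with
\[
\mathcal F\Bigl(\prod_i\psi_i^{k_i}\Bigr)=\prod_i\frac1{(2k_i+1)!!}.
\]
We deduce Theorem~\ref{thm:main} from the following result.

\begin{theorem}\label{thm:test}
There is a class $\Omega_{g,n}\in R^{2g-3+n}(\Mb_{g,n})$ such that, for every stable graph $\Gamma$ and $\psi$-monomial $\gamma$ with $|E(\Gamma)|+\deg\gamma=g$,
\[
\int_{\Mb_{g,n}}\Omega_{g,n}\cdot\xi_{\Gamma*}(\gamma)=
\begin{cases}
2^g\,8^{-h}\,\mathcal F(\gamma)&\text{if }\Gamma=\Gl_{h,g-h,[n]},\\
0&\text{if $\Gamma$ has at least two vertices.}
\end{cases}
\]
\end{theorem}

Integrating any relation against $\Omega_{g,n}$ gives:

\begin{corollary}\label{cor:unique}
If $\sum_\Gamma\xi_{\Gamma*}(c_\Gamma)=0$ is a topological recursion relation of degree $g$ on $\Mb_{g,n}$, then
\[
\sum_{h=0}^g8^{-h}\,\mathcal F\bigl(c_{\Gl_{h,g-h,[n]}}\bigr)=0.
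\]
In particular, all relations of the shape in Theorem~\ref{thm:main} have the same bouquet coefficient.
\end{corollary}

This proves \cite[Conjecture~3]{JW}, and also \cite[Conjecture~19]{JW} in degree $g$; see Remark~\ref{rem:degrees} for other degrees. In \cite{JW} the identity was established for the relations constructed there.

\subsection{Relation to earlier work}
Apart from standard intersection theory on $\Mb_{g,n}$, we use two published results: the existence theorem of \cite{CJWZ}, and the Witten--Kontsevich theorem \cite{W,K} with its one-point formula. The former is not needed for Theorem~\ref{thm:test}. The latter, which the proof in \cite{JW} does not use, explains the form of the answer. The $k$-th KdV flow has leading coefficient $1/(4^k(2k+1)!!)$, and the remaining factor $2^g$ counts the ways of colouring $g$ loops with two colours.

The ingredients of $\Omega_{g,n}$ have appeared before. It is an alternating sum of $\psi$ classes on separating divisors, of the kind which X.~Liu and Pandharipande \cite[Propositions~1 and~2]{LP} showed to vanish in degree at least $2g-2+n$. We use it one degree lower. The integrals of such sums against $\psi$ classes were studied by K.~Liu and Xu \cite[\S3]{LX}. Our Lemma~\ref{lem:leading} is a reformulation of \cite[Theorem~3.1(i),(ii)]{LX}, for which we give a direct proof, and the generating series in Proposition~\ref{prop:integrals} are theirs. The same sums arise in Maulik's computation of the reduced Gromov--Witten invariants of $T^*\mathbb P^1$, and his formula \cite[Theorem~1.1]{M} suggested our choice of class. Lemma~\ref{lem:pullback} is a case of the calculation underlying Givental's infinitesimal action (cf.\ \cite{FSZ}). Finally, pairing with a test class is a standard way of finding coefficients; it is used in \cite[\S4]{JW} for rational tails. What we add is the observation that $\Omega_{g,n}$ detects exactly the graphs with one vertex.

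\medskip
Section~\ref{sec:prelim} states the results that we quote. In Section~\ref{sec:proof} we construct $\Omega_{g,n}$ and prove both theorems.

\section{Tautological classes and intersection numbers}\label{sec:prelim}

\subsection{Existence of topological recursion relations}

\begin{theorem}[{\cite[Theorem~1]{CJWZ}}]\label{thm:exist}
For $h\ge1$, every $\psi$-monomial of degree $h$ on $\Mb_{h,n}$ is a linear combination of classes $\xi_{\Gamma*}(\gamma)$, where $\Gamma$ has at least one edge and $\gamma$ is a $\psi$-monomial.
\end{theorem}

In genus $0$, the corresponding classical fact is that each $\psi_i$ is a sum of boundary divisors.

\subsection{Gluing maps}\label{ss:gluing}
Let $\kappa_m=\pi_*(\psi_{n+1}^{m+1})$, where $\pi$ forgets the last marking. Under a gluing map, $\psi_i$ pulls back to $\psi_i$, and $\kappa_m$ pulls back to the sum of the classes $\kappa_m$ of the factors \cite{AC}.

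We also use the excess intersection formula \cite[Appendix~A]{GP} for two gluing maps with one edge each. Their fibre product parametrizes curves with two chosen nodes, of the prescribed types and with labelled branches. The components on which the nodes are distinct have no excess class. Those on which the nodes coincide have excess class $-\psi_x-\psi_y$, where $x$ and $y$ are the branches.

\subsection{The Witten--Kontsevich theorem}
Put $\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_h=\int_{\Mb_{h,n}}\prod_i\psi_i^{k_i}$, with value $0$ in the unstable cases. We have the standard identities
\begin{equation}\label{eq:standard}
\int_{\Mb_{h,n}}\kappa_m\prod_i\psi_i^{k_i}=\langle\tau_{m+1}\tau_{k_1}\cdots\tau_{k_n}\rangle_h,
\qquad
\langle\tau_{3h-2}\rangle_h=\frac1{24^h\,h!}\quad(h\ge1),
\end{equation}
see \cite{AC} and \cite{W}. Let $\partial_k=\partial/\partial t_k$, and set
\[
u=\partial_0^2\sum_{h\ge0}\Bigl\langle\exp\sum_{k\ge0}t_k\tau_k\Bigr\rangle_h .
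\]
The Witten--Kontsevich theorem \cite{W,K} states that $\partial_ku=\partial_0R_{k+1}$ for all $k\ge0$. Here the $R_k$ are the polynomials in $u,\partial_0u,\partial_0^2u,\dots$ without constant term determined by
\[
R_1=u,\qquad(2k+1)\,\partial_0R_{k+1}=\tfrac14\partial_0^3R_k+2u\,\partial_0R_k+(\partial_0u)R_k .
\]
We need only the highest derivative in each flow. By induction on $k$,
\begin{equation}\label{eq:kdv}
\partial_ku=c_k\,\partial_0^{2k+1}u+\bigl(\text{a polynomial in }u,\dots,\partial_0^{2k}u\bigr),
\qquad c_k=\frac1{4^k(2k+1)!!}.
\end{equation}

\section{The coefficient of the bouquet class}\label{sec:proof}

\subsection{The test classes and their pull-backs}
Fix $m\ge0$. Let $\Mb_{h,S}$ be a stable moduli space whose set of markings is divided as $S=I\sqcup J$; either part may be empty. We think of $I$ and $J$ as two colours. For $h_1+h_2=h$, consider the gluing map
\[
\iota\colon\Mb_{h_1,I\cup\{\bullet\}}\times\Mb_{h_2,J\cup\{\circ\}}\longrightarrow\Mb_{h,S}.
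\]
It is defined unless one of the factors is unstable, and the two cannot both be unstable. Define
\begin{equation}\label{eq:def}
\Omega^m_h(I,J)=\sum_{h_1+h_2=h}\Delta_{h_1,h_2},\qquad
\Delta_{h_1,h_2}=
\begin{cases}
\iota_*\sum\limits_{a+b=m-1}\psi_\bullet^a(-\psi_\circ)^b&\text{if $\iota$ is defined},\\
\kappa_m&\text{if }h_2=0,\ J=\emptyset,\\
-\psi_j^m&\text{if }h_2=0,\ J=\{j\},\\
(-1)^{m+1}\kappa_m&\text{if }h_1=0,\ I=\emptyset,\\
(-\psi_i)^m&\text{if }h_1=0,\ I=\{i\},
\end{cases}
\end{equation}
where $a,b\ge0$. We call the terms of the first kind \emph{stable}, and the others \emph{unstable}. The class in Theorem~\ref{thm:test} is
\[
\Omega_{g,n}=\Omega_g^{2g-3+n}([n],\emptyset).
\]
The other colourings are needed in order to obtain a family that is closed under pull-back. Below, $\mathbf 1_{P}$ is $1$ if $P$ holds and $0$ otherwise.

\begin{lemma}\label{lem:pullback}
\textup{(i)} For the gluing map $\xi\colon\Mb_{h-1,S\cup\{x,y\}}\to\Mb_{h,S}$,
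\[
\xi^*\Omega^m_h(I,J)=\Omega^m_{h-1}(I\cup\{x,y\},J)+\Omega^m_{h-1}(I,J\cup\{x,y\}).
\]
\textup{(ii)} For a gluing map $\xi\colon\Mb_{p,A\cup\{x\}}\times\Mb_{q,B\cup\{y\}}\to\Mb_{h,S}$,
\begin{align*}
\xi^*\Omega^m_h(I,J)={}&\Bigl(\mathbf 1_{B\subseteq I}\,\Omega^m_p\bigl((I\setminus B)\cup\{x\},J\bigr)+\mathbf 1_{B\subseteq J}\,\Omega^m_p\bigl(I,(J\setminus B)\cup\{x\}\bigr)\Bigr)\otimes1\\
&+1\otimes\Bigl(\mathbf 1_{A\subseteq I}\,\Omega^m_q\bigl((I\setminus A)\cup\{y\},J\bigr)+\mathbf 1_{A\subseteq J}\,\Omega^m_q\bigl(I,(J\setminus A)\cup\{y\}\bigr)\Bigr).
\end{align*}
\end{lemma}

\begin{proof}
We apply the rules of Section~\ref{ss:gluing} to the terms of \eqref{eq:def}.

(i) The nonseparating node $xy$ lies on one of the two sides of the separating node $\bullet\circ$. The two possibilities give the stable terms of the two classes on the right. A side containing both $x$ and $y$ is never unstable, so each unstable term on the left occurs exactly once on the right, and there are no others.

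(ii) There are three kinds of contributions.

First, suppose that the nodes $xy$ and $\bullet\circ$ are distinct. If $\bullet\circ$ lies on the first curve, then all of $B$ is on the same side of it as $x$. So $B\subseteq I$ or $B\subseteq J$, according to that side. The same holds for the second curve, with $A$ and $y$. We obtain exactly the stable terms on the right.

Second, the unstable terms of \eqref{eq:def} pull back to those unstable terms on the right whose unstable side contains neither $x$ nor $y$. Indeed, $\kappa_m$ appears on both factors, and $\psi_s^m$ appears on the factor carrying $s$.

Third, the nodes can coincide. The identification $(x,y)=(\bullet,\circ)$ occurs when $(A,B)=(I,J)$, and it contributes
\[
-(\psi_x+\psi_y)\sum_{a+b=m-1}\psi_x^a(-\psi_y)^b=-\psi_x^m+(-\psi_y)^m.
\]
The identification $(y,x)=(\bullet,\circ)$ occurs when $(B,A)=(I,J)$, and it contributes the same expression with $x$ and $y$ exchanged. These are the remaining terms on the right, namely those whose unstable side has marking set $\{x\}$ or $\{y\}$.
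\end{proof}

\subsection{Integrals of the test classes}
For a tuple $\bk=(k_1,\dots,k_n)$ of non-negative integers, with $n\ge0$ and sum $|\bk|$, set
\[
P_\bk(z)=\sum_{h,a\ge0}\langle\tau_a\tau_{k_1}\cdots\tau_{k_n}\rangle_h\,z^a+
\begin{cases}
z^{-2}&n=0,\\
(-1)^{k_1}z^{-1-k_1}&n=1,\\
0&n\ge2,
\end{cases}
\]
and $G_\bk(z)=e^{-z^3/24}P_\bk(z)$. We count the added terms as having genus $0$. The genus-$h$ part of $P_\bk$ is then always a multiple of $z^{3h-2+n-|\bk|}$.

\begin{lemma}[cf.\ {\cite[Theorem~3.1]{LX}}]\label{lem:leading}
The series $G_\bk(z)$ is a Laurent polynomial, and its term of highest degree is $c_{k_1}\cdots c_{k_n}\,z^{2|\bk|+n-2}$.
\end{lemma}

\begin{proof}
The string equation gives
\begin{equation}\label{eq:string}
G_{(\bk,0)}=z\,G_\bk+\sum_{i:\,k_i>0}G_{(k_1,\dots,k_i-1,\dots,k_n)};
\end{equation}
for $n\le1$, the genus-$0$ parts of the series $P$ satisfy this identity by inspection. By \eqref{eq:standard} we have $G_\emptyset=z^{-2}$. Hence $G_{(0,\dots,0)}=z^{n-2}$ for a tuple of $n$ zeros.

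Let $W=\sum_{a\ge0}z^a\partial_au$, so that
\[
\partial_{k_1}\cdots\partial_{k_n}W\big|_{t=0}=e^{z^3/24}\,G_{(\bk,0,0)},
\qquad\text{and in particular}\qquad
\partial_0^sW\big|_{t=0}=e^{z^3/24}z^s.
\]
Applying the derivation $\sum_az^a\partial_a$ to \eqref{eq:kdv} gives $\partial_kW=(c_k\partial_0^{2k+1}+\cdots)W$. Here the dots stand for lower powers of $\partial_0$, whose coefficients are power series in $t$ independent of $z$. By the Leibniz rule,
\[
\partial_{k_1}\cdots\partial_{k_n}W=\bigl(c_{k_1}\cdots c_{k_n}\,\partial_0^{2|\bk|+n}+\cdots\bigr)W,
\]
with dots of the same kind. Setting $t=0$ proves the lemma for the tuple $(\bk,0,0)$.

To remove the zeros, use induction on $|\bk|$. The terms of the sum in \eqref{eq:string} are then Laurent polynomials of degree $2|\bk|+n-4$, which is less than $2|\bk|+n-1$. So the lemma for $(\bk,0)$ implies the lemma for $\bk$. Applying this step twice finishes the proof.
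\end{proof}

\begin{proposition}\label{prop:integrals}
Let $\alpha=\prod_{s\in S}\psi_s^{k_s}$ have degree $d$. Then
\[
\int_{\Mb_{h,S}}\Omega^m_h(I,J)\cdot\alpha=
\begin{cases}
0&\text{if }d<h,\\
(-1)^{|J|}\,4^{-h}\,\mathcal F(\alpha)&\text{if $d=h$ and }m=2h-3+|S|.
\end{cases}
\]
\end{proposition}

\begin{proof}
We may assume that $m+d=3h-3+|S|$, since the integral vanishes otherwise. Write $\bk_I$ and $\bk_J$ for the exponents indexed by $I$ and $J$. The coefficient of $z^{m-1}$ in $P_{\bk_I}(z)P_{\bk_J}(-z)$ comes from the pairs of genera with $h_1+h_2=h$, and each pair contributes $\int\Delta_{h_1,h_2}\cdot\alpha$. For the stable terms this is the projection formula. The four unstable terms of \eqref{eq:def} come from the terms added to $P_{\bk_I}$ and $P_{\bk_J}$, where for $\kappa_m$ we use \eqref{eq:standard}. Since $e^{z^3/24}e^{(-z)^3/24}=1$, we get
\[
\int_{\Mb_{h,S}}\Omega^m_h(I,J)\cdot\alpha=\bigl[G_{\bk_I}(z)\,G_{\bk_J}(-z)\bigr]_{z^{m-1}} .
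\]
By Lemma~\ref{lem:leading}, the highest term of this product is $(-1)^{|J|}4^{-d}\mathcal F(\alpha)\,z^{2d+|S|-4}$. Both cases follow, because $m-1=(2d+|S|-4)+3(h-d)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:test}}
Put $m=2g-3+n$. Write $\gamma=\prod_v\gamma_v$ and $d_v=\deg\gamma_v$. We must compute $\int_{\Mb_\Gamma}\gamma\cdot\xi_\Gamma^*\Omega_{g,n}$. Comparing the degree $g=|E|+\sum_vd_v$ with the genus $g=|E|-|V|+1+\sum_vg(v)$, we find
\begin{equation}\label{eq:count}
\sum_{v\in V}\bigl(g(v)-d_v\bigr)=|V|-1.
\end{equation}

Suppose that $|V|\ge2$. By \eqref{eq:count}, some vertex $w$ has $d_w<g(w)$. By Lemma~\ref{lem:pullback}, applied one edge at a time, $\xi_\Gamma^*\Omega_{g,n}$ is a sum of classes $\Omega^m_{g(v)}(I,J)$, each pulled back from a single factor of $\Mb_\Gamma$. The integral of each summand against $\gamma$ is a product over the vertices, whose factor at $w$ is
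\[
\int_{\Mb_{g(w),n(w)}}\Omega^m_{g(w)}(I,J)\cdot\gamma_w\qquad\text{or}\qquad\int_{\Mb_{g(w),n(w)}}\gamma_w .
\]
The first vanishes by Proposition~\ref{prop:integrals}. The second vanishes since $d_w<g(w)\le3g(w)-3+n(w)$.

Now let $\Gamma=\Gl_{h,g-h,[n]}$. Then $\deg\gamma=h$, and the set $S$ of half-edges satisfies $m=2h-3+|S|$. By Lemma~\ref{lem:pullback}(i), $\xi_\Gamma^*\Omega_{g,n}$ is a sum of $2^{g-h}$ classes $\Omega^m_h(I,J)$, one for each colouring of the loops. In each of them $J$ is a union of loops, so $|J|$ is even. By Proposition~\ref{prop:integrals}, the integral equals $2^{g-h}4^{-h}\mathcal F(\gamma)=2^g8^{-h}\mathcal F(\gamma)$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
Start from $\prod_i\psi_i^{k_i}$. Whenever a term has a vertex of genus $h$ with $\psi$-degree at least $h+\delta_h^0$, rewrite a factor of degree $h+\delta^0_h$ at that vertex by Theorem~\ref{thm:exist} or its genus-$0$ counterpart. This creates no $\kappa$ classes and increases the number of edges. A term of degree $g$ has at most $g$ edges, so the process stops. At that point every term satisfies the required bounds on the $\psi$-degrees.

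By \eqref{eq:count}, a term with a single vertex of genus $h$ has $\psi$-degree $h$. The bound then forces $h=0$, so the term is a multiple of the bouquet class. Thus, for some $c\in\mathbb Q$,
\[
\prod_{i=1}^n\psi_i^{k_i}=c\,\bigl(\xi_{\Gl_{0,g,[n]}}\bigr)_*(1)+(\text{terms with at least two vertices}).
\]
Integrating against $\Omega_{g,n}$ and using Theorem~\ref{thm:test}, we obtain
\[
\frac{2^g}{8^g\prod_{i=1}^n(2k_i+1)!!}=2^g\,c,
\]
which gives the stated coefficient. \qed

\begin{example}
On $\Mb_{2,1}$ we have $\Omega_{2,1}=\kappa_2+\iota_*(\psi_\bullet-\psi_\circ)+\psi_1^2$, where $\iota$ has source $\Mb_{1,2}\times\Mb_{1,1}$. Its integral against $\psi_1^2$ is
\[
\frac{29}{5760}-\frac1{576}+\frac1{1152}=\frac1{240},
\]
and its integral against the bouquet class is $1+2+1=4$. The ratio is $\frac1{960}=\frac1{8^2\cdot5!!}$.
\end{example}

\begin{remark}\label{rem:degrees}
The identity of Corollary~\ref{cor:unique} also holds for relations of degree $d<g$. Pull such a relation back to $\Mb_{g,n+1}$ and multiply it by $\psi_{n+1}^{g-d}$. Each term becomes the sum over all ways of attaching a leg carrying $\psi_{n+1}^{g-d}$ to one of its vertices. The new relation has degree $g$, and the sum in the corollary is only divided by $(2g-2d+1)!!$. In degree greater than $g$ the identity can fail, as the relation $\psi_1=[\text{boundary point}]$ on $\Mb_{0,4}$ shows. So \cite[Conjecture~19]{JW} should be read with a restriction on the degree.
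\end{remark}

\end{document}
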